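\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Another Hamiltonian cycle in planar graphs]{Another Hamiltonian cycle in planar graphs:\\ a proof of the Bondy--Jackson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hamiltonian cubic graph always has a second Hamiltonian cycle, but two vertices of degree four are enough to destroy this guarantee. Bondy and Jackson [J.~Combin.\ Theory Ser.~B, 1998] conjectured that planarity restores it: a planar graph with exactly one Hamiltonian cycle has at least two vertices of degree two.

We prove the conjecture. In particular, in a planar graph of minimum degree at least three, no edge lies on exactly one Hamiltonian cycle.

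We also treat cycles and paths that are not spanning. In a $2$-connected planar graph of minimum degree at least three, the vertices of any cycle all lie on some other cycle. This and its analogue for paths settle the planar cases of Harvey's conjecture on chords of longest cycles and of Zhan's conjecture on longest paths between two vertices.

The proofs build on an idea of Bj\"orklund, Kaski, and Nederlof [ICALP'24] for bipartite Pfaffian graphs. One takes a unique local witness for the known cycle and splits the vertices according to it, so as to obtain a matching problem all of whose solutions are Hamiltonian. We remove the need for bipartiteness by placing the witness on the faces. The matching problem then has an even number of solutions, whatever the parities of the degrees.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A graph\footnote{Graphs are finite, undirected, and simple. The only exception is the dual of a plane graph.} is \emph{uniquely Hamiltonian} if it has exactly one Hamiltonian cycle. A vertex of degree two forces both of its edges into every Hamiltonian cycle, so such vertices make uniqueness easy to arrange. This paper asks whether a planar graph can be uniquely Hamiltonian without them.

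Bondy and Jackson~\cite{BJ} conjectured in 1998 that it cannot, and more precisely that \emph{every uniquely Hamiltonian planar graph has at least two vertices of degree two}. Our main result is a proof of this conjecture. The proof is short and uses no computation. It allows one edge of the cycle to be prescribed, and it extends to paths and cycles that miss some of the vertices.

\subsection{Motivation and earlier work}

The subject begins with Smith's theorem (see Tutte~\cite{Tutte}) that each edge of a cubic graph is on an even number of Hamiltonian cycles. Thomason~\cite{Thomason} extended this to graphs in which all degrees are odd. The parity of the degrees matters. Entringer and Swart~\cite{ES} constructed uniquely Hamiltonian graphs with two vertices of degree four and all others of degree three, and Fleischner~\cite{Fleischner} constructed examples of minimum degree four. For $r$-regular Hamiltonian graphs, Liu, Liu, and Ning~\cite{LLN} recently obtained a second Hamiltonian cycle for all $r\geq 17$.

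Thomassen~\cite{Thomassen96} proved that minimum degree three does rule out uniqueness in bipartite graphs. Bj\"orklund, Kaski, and Nederlof~\cite{BKN} showed that in the bipartite Pfaffian case, which includes the bipartite planar case, a second Hamiltonian cycle through a prescribed edge can be found in linear time. Their method is our starting point.

For planar graphs in general, the best previous result we know of is the theorem of Bondy and Jackson~\cite{BJ} that a uniquely Hamiltonian planar graph has at least two vertices of degree two \emph{or three}. Triangulations had been treated earlier by Kratochv\'il and Zeps~\cite{KZ}. What these results leave open are the nonbipartite graphs that mix vertices of degree three with vertices of even degree. Goedgebeur, Meersman, and Zamfirescu~\cite{GMZ} gave equivalent forms of the conjecture and verified it up to $16$ vertices. Klocker, Fleischner, and Raidl~\cite{KFR} showed by computer that no counterexample of minimum degree three has $25$ or fewer vertices.

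\subsection{Main results for planar graphs}

Our main theorem has a version for cycles and a more general version for paths.

\begin{restatable}[Main; Another Hamiltonian cycle]{theorem}{thmcycle}
\label{thm:cycle}
Let $H$ be a Hamiltonian cycle in a planar graph $G$, and let $e=st$ be an edge of $H$. If every vertex other than $s$ and $t$ has degree at least three, then $G$ has a Hamiltonian cycle $H'\neq H$ that contains $e$.
\end{restatable}

\begin{restatable}[Main; Another Hamiltonian path]{theorem}{thmpath}
\label{thm:path}
Let $P$ be a Hamiltonian $(s,t)$-path in a planar graph $G$ with at least three vertices. If every vertex other than $s$ and $t$ has degree at least three, then $G$ has a Hamiltonian $(s,t)$-path $P'\neq P$.
\end{restatable}

The conjecture follows in a slightly stronger form.

\begin{restatable}[The Bondy--Jackson conjecture]{corollary}{corbj}
\label{cor:bj}
Every uniquely Hamiltonian planar graph has at least two vertices of degree two. Unless the graph is a triangle, two such vertices are nonadjacent.
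\end{restatable}

\begin{restatable}[Tight lower bound]{corollary}{corthree}
\label{cor:three}
Every Hamiltonian planar graph of minimum degree at least three has at least three Hamiltonian cycles.
\end{restatable}

\medskip
\noindent
\emph{Remarks.}
Both corollaries are best possible. The square of a path on $n\geq 4$ vertices is planar and uniquely Hamiltonian and has exactly two vertices of degree two, and $K_4$ has exactly three Hamiltonian cycles. Corollary~\ref{cor:bj} already fails on the torus~\cite{GMZ}. On the other hand, $s$ and $t$ need not share a face in Theorem~\ref{thm:path}, so Theorem~\ref{thm:cycle} remains true if only $G-e$ is planar.

Thomassen~\cite{Thomassen96} conjectured that every Hamiltonian graph $G$ of minimum degree at least three has an edge $e$ for which both $G-e$ and $G/e$ are Hamiltonian. Corollary~\ref{cor:three} confirms this for planar graphs: take an edge that is on one Hamiltonian cycle and not on another.

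Unlike the results of~\cite{BKN}, ours come with no polynomial bound on the time needed to find the second cycle.

\subsection{Overview of techniques}

The argument of Bj\"orklund, Kaski, and Nederlof~\cite{BKN} has three steps. First, every Hamiltonian cycle through a fixed edge gets a unique witness, a two-coloring of the vertices, whose local consistency excludes shorter cycles. Second, the witness of the known cycle dictates how to split each vertex into copies, in such a way that \emph{every} perfect matching of the copies projects to a Hamiltonian cycle. Third, minimum degree three yields a second perfect matching. We follow the same plan. The coloring itself is not available to us, because it is defined by a Pfaffian orientation, which says nothing about odd cycles.

Our witness lets every face but one select an edge on its boundary. If the selected edges are distinct and the unselected edges give each vertex the correct degree, then the unselected edges form a Hamiltonian path (Lemma~\ref{lem:witness}). The ingredients are classical. Pointing each face to its parent in a dual spanning tree is the device behind Temperley's bijection (see Kenyon, Propp, and Wilson~\cite{KPW}), and the count of faces against chords is the one in Grinberg's theorem~\cite{Grinberg}. Dual spanning trees also appear in the recent proof of Barnette's conjecture~\cite{OpenAI,ZLi}, which we do not use.

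Next we split each vertex into \emph{ports} (the word is from~\cite{BKN}), one for each incident edge off the known path. Each face becomes a closed walk on the ports, and we look for a perfect matching of the ports that takes one step from each walk. The number of such matchings is even by a theorem of Edmonds~\cite{Edmonds} on Euler complexes. This parity comes from the walks being closed, so vertices of even degree do not disturb it.

The remaining danger is that the two faces at an edge both select it. The main new step, Lemma~\ref{lem:ports}, shows that the ports can always be chosen so that this never happens.

\subsection{Further results}
\label{sect:further}

The method also reroutes paths and cycles that are not Hamiltonian.

\medskip
\emph{Earlier work.}
Thomassen conjectured in 1976 that every longest cycle in a $3$-connected graph has a chord, and he proved this for cubic graphs~\cite{Thomassen97}. Following partial results of Zhang~\cite{Zhang}, Birmel\'e~\cite{Birmele} proved it for planar graphs. Two strengthenings have been proposed. Harvey~\cite{Harvey} conjectured that $2$-connectivity and minimum degree at least three suffice. Call a vertex of a path \emph{bound} if all its neighbors are on the path. Zhan~\cite{Zhan} conjectured that in a $k$-connected graph, $k\geq 2$, every longest $(s,t)$-path has at least $k-1$ internal bound vertices. For cubic graphs, Harvey's conjecture is a theorem of Thomassen~\cite{Thomassen18}, and Li and Liu~\cite{LiLiu} proved Zhan's conjecture for $k=2$, and for $k=3$ when $s$ and $t$ are adjacent.

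A cycle is \emph{stable} if no other cycle contains all of its vertices. Klocker, Fleischner, and Raidl~\cite{KFR} linked the Bondy--Jackson conjecture to stable cycles by a reduction, and based their search on it; see also~\cite{GMZ} for cycles that miss one vertex.

\medskip
\emph{Our results.}
An \emph{ear} of a path $P$ is a path that joins two distinct vertices of $P$ and has no edge and no internal vertex on $P$.

\begin{restatable}[Rerouting a path]{theorem}{thmear}
\label{thm:ear}
Let $P$ be an $(s,t)$-path with at least three vertices in a planar graph $G$. If every internal vertex of $P$ is an end of an ear of $P$, then $G$ has an $(s,t)$-path $P'\neq P$ with $V(P)\subseteq V(P')$.
\end{restatable}

\begin{restatable}[No stable cycles; Harvey's conjecture for planar graphs]{corollary}{corstable}
\label{cor:stable}
Let $G$ be a $2$-connected planar graph of minimum degree at least three. For every cycle $C$ in $G$ and every edge $e$ of $C$, there is a cycle $C'\neq C$ through $e$ with $V(C)\subseteq V(C')$. In particular, every longest cycle of $G$ has at least two chords.
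\end{restatable}

\begin{restatable}[Zhan's conjecture for planar graphs]{corollary}{corzhan}
\label{cor:zhan}
Let $G$ be a $k$-connected planar graph with $k\geq 2$, and let $s$ and $t$ be distinct vertices. Every longest $(s,t)$-path in $G$ has at least $k-1$ internal bound vertices.
\end{restatable}

\subsection{Plane graphs}
\label{sect:plane}

Let $G$ be a connected graph with at least three vertices, embedded in the sphere. Each face is bounded by a closed \emph{facial walk}, which may repeat vertices and edges. We call an occurrence of an edge in a facial walk a \emph{side}, and an occurrence of a vertex a \emph{corner}. Thus each side and each corner belongs to exactly one face. Every edge has two sides. The corners at a vertex $v$ are the $\deg(v)$ angles between consecutive edges around $v$.

Each side of an edge $e=uv$ has two corners, one at $u$ and one at $v$. The corners at $v$ of the two sides of $e$ are said to \emph{flank} $e$ at $v$. They are distinct when $\deg(v)\geq 2$.

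Besides the Jordan curve theorem, we use the following standard fact (see e.g.~\cite{MT}): the edges outside a spanning tree of $G$ form a spanning tree of the dual graph.

\subsection{Conventions and organization}

An \emph{$(s,t)$-path} is a path with distinct ends $s$ and $t$, and its other vertices are \emph{internal}. A \emph{chord} of a path or cycle is an edge that joins two of its vertices and is not one of its edges. So the chords of a path are its ears of length one.

Section~\ref{sect:witness} develops the witness and the ports. Section~\ref{sect:another} proves the main theorems and their corollaries. Section~\ref{sect:ears} proves the results of Section~\ref{sect:further}.

\section{Hamiltonian paths in planar graphs}
\label{sect:witness}

In this section $G$ is a connected plane graph with $n\geq 3$ vertices, and $s$ and $t$ are distinct vertices of $G$. We fix a face incident with $s$ and call it the \emph{root}.

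\subsection{The selection defined by a Hamiltonian path}

Put $b(v)=\deg(v)-1$ for $v\in\{s,t\}$ and $b(v)=\deg(v)-2$ for every other vertex. Any Hamiltonian $(s,t)$-path has exactly $b(v)$ chords at $v$.

A \emph{selection} $\varphi$ chooses one side of each face other than the root. An edge is \emph{selected} if at least one of its sides is chosen. The selection is \emph{good} if
\begin{enumerate}
\item[(G1)] no edge has both of its sides chosen, and
\item[(G2)] every vertex $v$ is incident with exactly $b(v)$ selected edges.
\end{enumerate}
We write $P[\varphi]$ for the spanning subgraph of $G$ formed by the edges that are not selected.

\begin{lemma}[Good selections are unique witnesses]
\label{lem:witness}
The map $\varphi\mapsto P[\varphi]$ is a bijection from the good selections to the Hamiltonian $(s,t)$-paths of $G$.
\end{lemma}

\begin{proof}
Let $\varphi$ be good. By (G2), the vertices $s$ and $t$ have degree one in $P[\varphi]$ and all others have degree two. Hence the components of $P[\varphi]$ are an $(s,t)$-path and possibly some cycles.

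Suppose that there is a cycle. For each cycle of $P[\varphi]$, call the open disc that it bounds and that does not contain $s$ its \emph{interior}. Choose a cycle $C$ of $P[\varphi]$ whose interior is minimal under inclusion. The $(s,t)$-path contains $s$ and is disjoint from $C$, so it avoids this interior. By minimality, so do the other cycles. The interior of $C$ therefore contains no vertex of $G$. If it contains $k\geq 0$ edges, then these are pairwise noncrossing chords of $C$, and they cut it into $k+1$ faces. None of these faces is incident with $s$, so none is the root. Each of them selects an edge on its boundary, and this edge is one of the $k$ chords, because the edges of $C$ are not selected. Two faces thus select the same chord, contrary to (G1). So $P[\varphi]$ is a Hamiltonian $(s,t)$-path.

Now let $P$ be any Hamiltonian $(s,t)$-path. As $P$ is a spanning tree, its chords form a spanning tree $T$ of the dual graph. In particular, the two sides of a chord belong to different faces. A good selection $\varphi$ with $P[\varphi]=P$ is therefore the same as a bijection that assigns to each nonroot vertex of $T$ an incident edge of $T$. Assigning to each such vertex the first edge on its path to the root gives one such bijection. There is no other: a nonroot leaf must receive its only edge, and we may delete both and apply induction.
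\end{proof}

We write $\varphi_P$ for the good selection that corresponds to $P$. Figure~\ref{fig:example} shows two examples.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (1,0) arc (180:0:1);
\draw (3,0) arc (180:0:1);
\draw (2,0) arc (180:360:1);
\draw (4,0) arc (180:360:1);
\draw[line width=2pt] (1,0)--(6,0);
\foreach \i in {1,...,6}
  \node[circle,draw,fill=white,inner sep=1pt] at (\i,0) {\scriptsize $\i$};
\node[inner sep=1pt] (A) at (2,0.48) {$A$};
\node[inner sep=1pt] (B) at (4,0.48) {$B$};
\node[inner sep=1pt] (C) at (3,-0.48) {$C$};
\node[inner sep=1pt] (D) at (5,-0.48) {$D$};
\draw[->] (A)--(2,0.97);
\draw[->] (B)--(4,0.97);
\draw[->] (C)--(3,-0.97);
\draw[->] (D)--(5,-0.97);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=1.15]
\draw[line width=2pt] (1,0) arc (180:0:1);
\draw (3,0) arc (180:0:1);
\draw[line width=2pt] (2,0) arc (180:360:1);
\draw (4,0) arc (180:360:1);
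\draw (1,0)--(6,0);
\draw[line width=2pt] (2,0)--(3,0);
\draw[line width=2pt] (4,0)--(6,0);
\foreach \i in {1,...,6}
  \node[circle,draw,fill=white,inner sep=1pt] at (\i,0) {\scriptsize $\i$};
\node[inner sep=1pt] (A) at (2,0.52) {$A$};
\node[inner sep=1pt] (B) at (4,0.48) {$B$};
\node[inner sep=1pt] (C) at (3,-0.52) {$C$};
\node[inner sep=1pt] (D) at (5,-0.48) {$D$};
\draw[->] (A)--(1.5,0.03);
\draw[->] (B)--(4,0.97);
\draw[->] (C)--(3.5,-0.03);
\draw[->] (D)--(5,-0.97);
\end{tikzpicture}
\caption{Two Hamiltonian paths (bold) from $s=1$ to $t=6$, with their good selections (arrows). The outer face is the root.}
\label{fig:example}
\end{figure}

\subsection{Splitting the vertices into ports}
\label{sect:ports}

Fix a Hamiltonian $(s,t)$-path $P$. A corner is \emph{marked} if it is a corner of a side chosen by $\varphi_P$. Different chosen sides belong to different faces and so have no corner in common. Hence each nonroot face has exactly two marked corners, the root has none, and each vertex $v$ has exactly $b(v)$.

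Call an internal vertex $v$ of $P$ \emph{guarded} if at most one of the corners at $v$ that flank an edge of $P$ is marked. Guarded vertices matter only in Section~\ref{sect:ears}.

\begin{lemma}[Existence of ports]
\label{lem:ports}
Suppose that every vertex of $G$ is incident with a chord of $P$. Then the corners at each vertex can be partitioned into classes, called \emph{ports}, so that
\begin{enumerate}
\item[(P1)] every port contains exactly one marked corner;
\item[(P2)] every edge $e$ of $P$ has an end at which the two corners flanking $e$ are in the same port;
\item[(P3)] at each guarded vertex, all corners that flank an edge of $P$ are in the same port.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=v_1v_2\cdots v_n$ and $e_i=v_iv_{i+1}$. We claim that each side of $e_i$ has at most one marked corner. Otherwise its two corners are the two corners of the side chosen by its face. The edge selected by that face then joins $v_i$ and $v_{i+1}$. Since $G$ is simple, this edge is $e_i$. But $\varphi_P$ selects no edge of $P$, which proves the claim.

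So at most two of the four corners flanking $e_i$ are marked. If at most one of the two at $v_{i+1}$ is marked, we \emph{tie} those two corners. Otherwise both corners flanking $e_i$ at $v_i$ are unmarked, and we tie these instead. We do this for $i=1,2,\ldots,n-1$.

At a vertex $v_i$ there are now at most two tied pairs. A tied pair that flanks $e_{i-1}$ contains at most one marked corner, and a tied pair that flanks $e_i$ contains none. The union $X_i$ of the tied pairs at $v_i$ thus contains at most one marked corner. If $v_i$ is guarded, we enlarge $X_i$ to the set of all corners at $v_i$ that flank an edge of $P$. This set also contains at most one marked corner.

Open one port for each marked corner at $v_i$. There is at least one, because $v_i$ is incident with a chord. Put all the unmarked corners at $v_i$ into a single port: the port of the marked corner in $X_i$ if there is such a corner, and an arbitrary port at $v_i$ if not. Then (P1) holds. Moreover, each $X_i$ lies within one port, which gives (P2) and (P3).
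\end{proof}

\section{Another Hamiltonian cycle in planar graphs}
\label{sect:another}

We now turn the ports into a matching problem with an even number of solutions, and show that each solution is a good selection.

\subsection{Matchings from closed walks}

A \emph{closed walk} on a set $U$ is a cyclic sequence $(u_1,\ldots,u_\ell)$ of elements of $U$ with $u_j\neq u_{j+1}$ for all $j$ modulo $\ell$. Its \emph{steps} are the $\ell$ pairs $u_ju_{j+1}$, where steps at different positions count as different. Let $W_1,\ldots,W_m$ be closed walks on $U$. A \emph{transversal matching} is a choice of one step from each walk such that every element of $U$ is in exactly one chosen step.

The next lemma is a special case of the theorem of Edmonds~\cite{Edmonds} that a family of Euler complexes has an even number of room partitions; see also V\'egh and von Stengel~\cite{VS}. We include a short algebraic proof.

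\begin{lemma}[Edmonds's parity lemma]
\label{lem:parity}
Let $m\geq 1$, and let $W_1,\ldots,W_m$ be closed walks on a set $U$ of size $2m$. Then the number of transversal matchings is even.
\end{lemma}

\begin{proof}
We compute in the commutative ring $\mathbb{F}_2[x_u:u\in U]/(x_u^2:u\in U)$. Let $\omega_i$ be the sum of $x_ux_w$ over the steps $uw$ of $W_i$. A monomial of degree $2m$ is zero unless it contains every variable once. Hence
\[
\omega_1\omega_2\cdots\omega_m=N\prod_{u\in U}x_u\,,
\]
where $N$ is the number of transversal matchings. It suffices to show that the left-hand side is zero.

Fix $o\in U$ and put $y_u=x_u+x_o$. Then $y_o=0$ and $y_u^2=0$, and
\[
y_uy_w=x_ux_w+x_o(x_u+x_w)\,.
\]
When we sum over the steps of a closed walk, the terms $x_o(x_u+x_w)$ cancel, since each entry of the walk is counted twice. So $\omega_i$ is also the sum of $y_uy_w$ over the steps $uw$ of $W_i$. It follows that $\omega_1\cdots\omega_m$ is a sum of monomials of degree $2m$ in the $2m-1$ elements $y_u$ with $u\neq o$. Each of these monomials has a repeated factor and is zero.
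\end{proof}

\subsection{Switching to another path}

We return to the setting of Section~\ref{sect:witness}.

\begin{lemma}[Switching]
\label{lem:switch}
Let $P$ be a Hamiltonian $(s,t)$-path in a plane graph $G$ with a root face incident with $s$. Suppose that
\begin{enumerate}
\item[(i)] every vertex is incident with a chord of $P$, and
\item[(ii)] every chord of $P$ has an end that is incident with no other chord.
\end{enumerate}
Then $G$ has a Hamiltonian $(s,t)$-path $P'\neq P$ that uses at least one edge of $P$ at every guarded vertex.
\end{lemma}

\begin{proof}
By (i), $G$ contains a cycle. So $G$ has at least three vertices and $m\geq 1$ nonroot faces. Let $U$ be the set of all ports given by Lemma~\ref{lem:ports}. By (P1), we have $|U|=2m$, and there are exactly $b(v)$ ports at each vertex $v$.

For each nonroot face, list its corners in the order of its facial walk and replace each corner by its port. Consecutive corners are at different vertices, so the result is a closed walk on $U$. Its steps correspond to the sides of the face. A choice of one step from each of these $m$ walks is thus the same as a selection. By (P1), the selection $\varphi_P$ is a transversal matching. By Lemma~\ref{lem:parity}, there is a transversal matching $\psi\neq\varphi_P$. We show that $\psi$ is good.

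Every edge $e$ of $G$ has an end at which the two corners flanking $e$ are in the same port. For an edge of $P$ this is (P2). For a chord it follows from (ii), since a vertex with only one chord has only one port. If $\psi$ chose both sides of $e$, this port would be in two chosen steps. Hence $\psi$ satisfies (G1).

Each of the $b(v)$ ports at a vertex $v$ is in exactly one chosen step, and no step contains two ports at $v$. So $\psi$ chooses exactly $b(v)$ sides of edges at $v$. By (G1) these belong to different edges, and (G2) follows.

By Lemma~\ref{lem:witness}, $P'=P[\psi]$ is a Hamiltonian $(s,t)$-path, and $P'\neq P$ because $\psi\neq\varphi_P$. Finally, let $v$ be guarded. By (P3), the steps that correspond to sides of the two edges of $P$ at $v$ all contain one common port. So $\psi$ selects at most one of these two edges, and $P'$ contains at least one.
\end{proof}

\medskip
\noindent
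\emph{Example.}
Take the path on the left of Figure~\ref{fig:example}. The vertices $3$ and $4$ have two ports each, which we name after the faces of their marked corners. The proof of Lemma~\ref{lem:ports} gives the walks
\[
A=(1,2,3_A)\,,\quad B=(3_B,4_C,5)\,,\quad C=(2,3_A,4_C)\,,\quad D=(4_D,5,6)\,.
\]
Their two transversal matchings are the two selections in the figure. Had we put the corner of $B$ at $4$ into the port $4_D$, property (P2) would fail for the edge $34$. The steps $12$, $3_B4_D$, $3_A4_C$, and $56$ would then form a transversal matching that selects this edge twice.

\subsection{The main theorems}

It remains to arrange conditions (i) and (ii).

\thmpath*

\begin{proof}
Every internal vertex of $P$ is incident with a chord. If $s$ is not, then $s$ has degree one. In that case we delete $s$ and let its neighbor take its role. We treat $t$ in the same way. No chord is lost, and a second Hamiltonian path between the new ends extends to one between the old ends. So we may assume (i) of Lemma~\ref{lem:switch}.

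As long as there is a chord both of whose ends are incident with other chords, delete one such chord. This preserves (i), and when the process stops, (ii) holds. Embed the remaining graph, choose a root face incident with $s$, and apply Lemma~\ref{lem:switch}.
\end{proof}

\thmcycle*

\begin{proof}
Theorem~\ref{thm:path}, applied to the path $P=H-e$ in the graph $G-e$, gives a Hamiltonian $(s,t)$-path $P'\neq P$ in $G-e$. Take $H'=P'+e$.
\end{proof}

\subsection{Corollaries on the number of Hamiltonian cycles}

Both corollaries follow by choosing the edge $e$ suitably.

\corbj*

\begin{proof}
A triangle has three vertices of degree two. Let $G$ be any other planar graph with a Hamiltonian cycle $H$, and suppose that its vertices of degree two are pairwise adjacent. There are at most two of them, since three would form a triangle that is all of $G$. If there are two, the edge between them is on $H$. So in every case some edge of $H$ is incident with all vertices of degree two. By Theorem~\ref{thm:cycle}, $G$ is not uniquely Hamiltonian.
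\end{proof}

\corthree*

\begin{proof}
Theorem~\ref{thm:cycle} gives two distinct Hamiltonian cycles $H$ and $H'$. Choose an edge $e$ of $H$ that is not on $H'$. A second application gives a Hamiltonian cycle $H''\neq H$ through $e$, and $H''\neq H'$ by the choice of $e$.
\end{proof}

\section{Rerouting paths and cycles that are not Hamiltonian}
\label{sect:ears}

To apply Lemma~\ref{lem:switch} to a path that is not spanning, we replace each component off the path by a star of chords. A new path might use two chords of one star, and would then have to visit the component twice. We prevent this by centering each star at a guarded vertex or at an end of the path.

\subsection{Paths with an ear at every internal vertex}

The first step below is a standard reduction in work on chords; see e.g.~\cite{Zhan}.

\thmear*

\begin{proof}
\emph{Step 1: Hubs.}
Subdivide each chord of $P$ once. Then contract each component of the graph induced on the vertices outside $P$ to a single vertex, which we call a \emph{hub}. Discard loops, repeated edges, and hubs with fewer than two neighbors. In the resulting planar graph $K$, the path $P$ is induced, no two hubs are adjacent, and every internal vertex of $P$ is adjacent to a hub.

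It suffices to find an $(s,t)$-path in $K$ that contains $V(P)$ and at least one hub. Indeed, each passage through a hub can be replaced by the corresponding chord, or by an ear through the corresponding component. This gives an $(s,t)$-path in $G$ that contains $V(P)$ and an edge not on $P$.

If an end of $P$ is adjacent to no hub, we delete it and shorten $P$, as in the proof of Theorem~\ref{thm:path}. We may thus assume that every vertex of $P$ is adjacent to a hub and that every hub has degree at least two. Delete hubs, and edges at hubs, for as long as these two properties can be kept. Call a vertex of $P$ \emph{private} if it is now adjacent to exactly one hub, and call a hub \emph{large} if it has degree at least three. Then
\begin{enumerate}
\item[(a)] every hub has a private neighbor, since otherwise the hub could be deleted; and
\item[(b)] every neighbor of a large hub is private, since otherwise the edge between them could be deleted.
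\end{enumerate}
If a hub is adjacent to two consecutive vertices of $P$, we insert it between them and are done. So we may also assume that
\begin{enumerate}
\item[(c)] no hub is adjacent to two consecutive vertices of $P$.
\end{enumerate}

\smallskip
\emph{Step 2: Stars.}
Fix an embedding of $K$ and a root face incident with $s$. Suppose that each hub $h$ is given a neighbor $c(h)$ as its \emph{center}. Contracting all the edges $hc(h)$ in the embedding yields a plane graph $K_c$ on $V(P)$ with the same faces as $K$. The path $P$ is Hamiltonian in $K_c$. Its chords are the edges $c(h)a$, where $h$ is a hub and $a\neq c(h)$ is a neighbor of $h$. We say that this chord \emph{comes from} $h$, and we identify it and its sides with the edge $ha$ of $K$ and its sides.

The graph $K_c$ is simple. By (c), no chord is parallel to an edge of $P$. Two chords from the same hub do not have the same pair of ends. If two chords from different hubs had the same ends, then neither end would be private. By (b) both hubs would have degree two, contrary to (a).

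Every vertex of $K_c$ is incident with a chord. Every chord has an end that is incident with no other chord: for a hub of degree two take a private neighbor, and for a large hub take the end other than the center. So $K_c$ satisfies the hypotheses of Lemma~\ref{lem:switch} for every choice of centers.

\smallskip
\emph{Step 3: Choosing the centers.}
We show that the centers can be chosen so that the center of each large hub is an end of $P$ or is guarded. Begin with arbitrary centers, and let $\varphi$ be the good selection of $P$ in the resulting graph.

Let $h$ be a large hub, with neighbors $a_1,\ldots,a_d$ in cyclic order around $h$ in $K$. Let $\gamma_i$ be the corner at $h$ between $ha_i$ and $ha_{i+1}$, with indices modulo $d$, and let $f_i$ be the face of $\gamma_i$. Under $\varphi$, the $d-1$ chords that come from $h$ are selected by $d-1$ distinct faces, each of which occurs among $f_1,\ldots,f_d$. After a cyclic shift of the indices, we may assume that these faces are $f_1,\ldots,f_{d-1}$. Make $a_1$ the new center of $h$. For $i=1,\ldots,d-1$, let $f_i$ now choose the side of $ha_{i+1}$ that has the corner $\gamma_i$.

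Do this for every large hub, and let $c$ be the resulting choice of centers. No face is reassigned twice, since each face selects at most one chord under $\varphi$. The faces that select chords from hubs of degree two keep their choices. In $K_c$, each nonroot face now selects a chord, and each chord is selected exactly once. By Lemma~\ref{lem:witness}, the new selection is therefore the good selection $\varphi_P$ in $K_c$.

Suppose that the center $a_1$ of a large hub $h$ is internal on $P$. By (b), its edges in $K$ are $ha_1$ and two edges of $P$. We can name the latter $e$ and $e'$ so that the cyclic order of the edges at $a_1$ in $K_c$ is
\[
e,\ a_1a_2,\ a_1a_3,\ \ldots,\ a_1a_d,\ e'\,.
\]
Exactly three corners at $a_1$ flank $e$ or $e'$. The corner between $e'$ and $e$ is unmarked, since neither edge is selected. The corner between $a_1a_d$ and $e'$ is also unmarked, since $e'$ is not selected and the chosen side of $a_1a_d$ is the one facing $a_1a_{d-1}$. Hence $a_1$ is guarded.

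\smallskip
\emph{Step 4: Switching.}
Let $Q\neq P$ be the Hamiltonian $(s,t)$-path of $K_c$ given by Lemma~\ref{lem:switch}. Then $Q$ uses at most one chord from each hub. For a hub of degree two there is only one such chord. For a large hub, all such chords are incident with the center, and at the center $Q$ either ends or uses an edge of $P$. We may therefore replace each chord $c(h)a$ on $Q$ by the path $c(h)\,h\,a$ and obtain an $(s,t)$-path in $K$. It contains $V(P)$, and it contains a hub because $Q\neq P$.
\end{proof}

\subsection{Chords and bound vertices}

We use two simple observations.

First, let $P$ be a path with at least three vertices in a $2$-connected graph $G$. Every component of $G-V(P)$ has at least two neighbors on $P$. Hence a vertex of $P$ that is not bound is an end of an ear of length at least two. A bound vertex of degree at least three is an end of a chord.

Second, let $P'\neq P$ be $(s,t)$-paths with the same vertex set. The symmetric difference of their edge sets is nonempty and has even degree at every vertex, so it has at least three edges. Half of these are on $P'$. Hence $P'$ uses at least two chords of $P$.

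\corstable*

\begin{proof}
Let $P=C-e$. By the first observation, every internal vertex of $P$ is an end of an ear. Let $P'$ be the path given by Theorem~\ref{thm:ear}. It has at least three vertices and so does not contain $e$. Take $C'=P'+e$. If $C$ is a longest cycle, then $V(P')=V(P)$. By the second observation, $P'$ then uses at least two chords of $P$. Neither of them is $e$, so both are chords of $C$.
\end{proof}

\corzhan*

\begin{proof}
Let $P$ be a longest $(s,t)$-path. It has at least three vertices, since $G$ is $2$-connected. Thomassen~\cite{Thomassen83} proved that any two vertices of a $4$-connected planar graph are joined by a Hamiltonian path. So if $k\geq 4$, then $P$ is Hamiltonian, and all of its $|V(G)|-2\geq k-1$ internal vertices are bound.

Let $k\in\{2,3\}$, and suppose that $P$ has at most $k-2$ internal bound vertices. If it has none, delete all chords of $P$ from $G$. If it has one, then $k=3$ and this vertex has degree at least three. In that case keep one chord at this vertex and delete all the others. By the first observation, every internal vertex of $P$ is an end of an ear in the remaining graph. Theorem~\ref{thm:ear} gives an $(s,t)$-path $P'\neq P$ in that graph with $V(P)\subseteq V(P')$, and equality holds because $P$ is longest. By the second observation, $P'$ uses at least two chords of $P$. But at most one was kept, a contradiction.
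\end{proof}

\end{document}
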